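\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\widehat S}
\newcommand{\hK}{\widehat K}
\newcommand{\hE}{\widehat E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\inte}{\operatorname{int}}

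\title[Conformal and spectral geometry of sub-Riemannian surfaces]{On the conformal and spectral geometry of surfaces in 3D contact sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the conformal and spectral limit of the metrics $g_\eps$ induced on a closed surface by the Riemannian approximations of a 3D contact sub-Riemannian manifold, for an open and dense set of surfaces.
First, we show that the conformal classes do not degenerate: they are asymptotic to Riemann surfaces obtained by welding discs and annuli along the space of leaves of the characteristic foliation.
Next, we prove that each nonzero eigenvalue of the Laplacian has order exactly $\eps$, and that at times of order $1/\eps$ the heat passes from leaf to leaf according to a Dirichlet-to-Neumann operator.
These objects are quasi-periodic in $\log\eps$, with frequencies given by the coefficient $\hK$ at the foci, and the rescaled heat flow converges if and only if every focus is round.
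\end{abstract}

\maketitle

\noindent{\small\textbf{Keywords:} sub-Riemannian geometry, Riemannian approximation, characteristic foliation, conformal welding, Steklov eigenvalues, Heisenberg group.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A surface in a Riemannian three-manifold inherits a distance, a Laplace--Beltrami operator and a conformal structure. All three come from the restriction of the metric tensor.

Consider instead a surface $S$ in a 3D contact sub-Riemannian manifold $(M,D,g)$. The metric is now available only on $T_xS\cap D_x$. This space is a line, except at the \emph{characteristic points}, where $T_xS=D_x$. The integral curves of these lines are the \emph{leaves} of the characteristic foliation.
The usual way to produce geometric objects on $S$ is the Riemannian approximation. Let $\omega$ be a contact form such that $d\omega|_D$ is an area form of $g$, and let $X_0$ be a vector field with $\omega(X_0)=1$. For $\eps>0$, extend $g$ by declaring $\eps X_0$ to be a unit vector orthogonal to $D$, and let $g_\eps$ be the restriction of this extension to $S$. The area measure of $g_\eps$, multiplied by $\eps$, converges to the sub-Riemannian area $\mu$. One would like to know what becomes of the three objects above.

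The known sub-Riemannian counterparts of the first two are essentially one-dimensional. The induced distance, studied by Barilari, Boscain and Cannarsa \cite{BBC}, is measured along concatenations of leaves, and it may be infinite. The Laplacians $\Delta_\eps$ of $g_\eps$ converge, away from the characteristic points, to an operator which differentiates only along the leaves \cite{BBCH}. This operator annihilates every function that is constant on the leaves, so it does not tell how the heat spreads over the surface. As for the conformal structure, $g_\eps$ is stretched in one direction by a factor of order $1/\eps$ at every non-characteristic point, and one may expect it to degenerate.

In this paper we show that, for a generic closed surface, the conformal structure does not degenerate. We identify its limit, and we prove that this limit governs the bottom of the spectrum of $\Delta_\eps$ and the exchange of heat between the leaves.

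\subsection{Main results}

Throughout, $D$ is coorientable, and $S$ is a smooth, closed, connected and orientable embedded surface. The leaves are then the non-constant orbits of a characteristic vector field $X$, see \eqref{eq:X}. In \cite{BBC}, a coefficient $\hK_p$ is attached to each characteristic point $p$ as a normalised limit of the Gaussian curvatures of $g_\eps$, and it is shown that
\begin{equation}\label{eq:Khat}
\hK_p=-1+\frac{\det DX(p)}{(\tr DX(p))^2}.
\end{equation}
We call $p$ a \emph{saddle} if $\hK_p<-1$, a \emph{node} if $-1<\hK_p<-3/4$, and a \emph{focus} if $\hK_p>-3/4$. We call it a \emph{star} if $DX(p)$ is a multiple of the identity, in which case $\hK_p=-3/4$.
A node has two \emph{strong leaves}, which reach it along the eigenline of the eigenvalue of larger modulus. An end of a leaf is \emph{exceptional} if it tends to a saddle, or to a node as one of its strong leaves.

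\begin{definition}\label{def:regular}
The surface $S$ is \emph{regular} if the following conditions hold.
\begin{enumerate}[(i)]
\item Every characteristic point is a saddle, a node, a focus or a star.
\item There are finitely many closed leaves, all of them hyperbolic, and every limit set of $X$ is a characteristic point or a closed leaf.
\item No leaf has two exceptional ends.
\end{enumerate}
\end{definition}

This is slightly more than the Morse--Smale condition, and it holds on an open and dense set of embeddings in the $C^\infty$ topology (Proposition~\ref{prop:generic}). No assumption is made on the genus or on tightness.

Let $\LL$ be the set of non-closed leaves without exceptional ends. It is a one-dimensional manifold, and the map $\Pi:S\to\LL$ sending a point to its leaf is defined almost everywhere. If $p_1,\dots,p_m$ are the foci of $S$, we set
\[
\kappa_{p_j}=\sqrt{3+4\hK_{p_j}},\qquad
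\theta(\eps)=(\kappa_{p_1}\log\eps,\dots,\kappa_{p_m}\log\eps)\in\TT^m=(\R/2\pi\Z)^m .
\]
When there is no focus, $\TT^m$ is a point.

\begin{theorem}\label{thm:conformal}
Let $S$ be a regular surface. There exist a surface $\hS$ homeomorphic to $S$, a finite graph $\Gamma=\LL\cup V\subset\hS$, and conformal structures $(\fg_\theta)_{\theta\in\TT^m}$ on $\hS$, all independent of $X_0$, with the following properties.
\begin{enumerate}[(i)]
\item The set $V$ consists of a four-valent vertex for each saddle and for each node. The complement of $\Gamma$ consists of a disc for each focus or star, two discs for each node, and an annulus of modulus $\pi/L$ for each closed leaf with multiplier $e^{\pm L}$, $L>0$.
\item There are maps $\Psi_\eps:(\hS\setminus V,\fg_{\theta(\eps)})\to(S,g_\eps)$ which, on each compact set and for $\eps$ small, are uniformly quasiconformal embeddings. As $\eps\to0$, their dilatation tends to $1$ almost everywhere. Every point of a leaf $\ell\in\LL$ can be written as $\Psi_\eps(x_\eps)$ with $x_\eps\to\ell$ in $\hS$.
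\item If $S$ has positive genus, then $\theta\mapsto[\fg_\theta]$ is a continuous map into the Teichm\"uller space of $S$, and the Teichm\"uller distance between $[g_\eps]$ and $[\fg_{\theta(\eps)}]$ tends to zero.
\end{enumerate}
\end{theorem}

Thus, conformally, each leaf of $\LL$ shrinks to a point and all the area concentrates on $\Gamma$. The faces of $\Gamma$ come from vanishing neighbourhoods of the elliptic points and of the closed leaves.

Let $\nu=\Pi_*\mu$, and let $\hE_\theta$ be the Dirichlet integral of $(\hS,\fg_\theta)$. On $L^2(\LL,\nu)$, consider the quadratic form
\begin{equation}\label{eq:Q}
Q_\theta(\varphi)=\inf\big\{\hE_\theta(F)\ \big|\ F\in H^1(\hS),\ F|_{\LL}=\varphi\big\}.
\end{equation}
We shall see that it defines a self-adjoint operator $N_\theta$. This is a Dirichlet-to-Neumann operator: it extends $\varphi$ harmonically to the faces, and returns the density with respect to $\nu$ of the sum of the two outward fluxes. For a function $f$ on $S$, we write $\bar f\in L^2(\nu)$ for its average on the leaves, that is, its conditional expectation given $\Pi$ with respect to $\mu$. Let $0=\lambda_0(\eps)<\lambda_1(\eps)\le\cdots$ be the eigenvalues of $-\Delta_\eps$.

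\begin{theorem}\label{thm:spectrum}
Let $S$ be a regular surface. Then $N_\theta$ has discrete spectrum $0=\sigma_0(\theta)<\sigma_1(\theta)\le\cdots$, each $\sigma_k$ is continuous on $\TT^m$, and for every $k$
\begin{equation}\label{eq:eigen}
\lambda_k(\eps)=\eps\,\sigma_k(\theta(\eps))+o(\eps)\qquad\text{as }\eps\to0 .
\end{equation}
Moreover, if $\eps_n\to0$ and $\theta(\eps_n)\to\theta$, then, for every $t>0$ and $f\in L^\infty(S)$,
\begin{equation}\label{eq:heat}
e^{(t/\eps_n)\Delta_{\eps_n}}f\longrightarrow\big(e^{-tN_\theta}\bar f\,\big)\circ\Pi\qquad\text{in }L^2(S,\mu).
\end{equation}
\end{theorem}

The leaves therefore communicate at times of order $1/\eps$, and they do so through a nonlocal operator. For a sphere of revolution in the Heisenberg group, this operator generates the Cauchy process on the circle of leaves, see Section~\ref{ex:revolution}.

It remains to decide when the dependence on $\theta$ is real. We say that a focus $p$ is \emph{round} if $DX(p)$ is a similarity of the Euclidean plane $(D_p,g)$.

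\begin{theorem}\label{thm:criterion}
Let $S$ be a regular surface. Then $e^{(t/\eps)\Delta_\eps}f$ has a limit in $L^2(S,\mu)$ as $\eps\to0$, for all $t>0$ and $f\in L^\infty(S)$, if and only if every focus of $S$ is round.
\end{theorem}

For instance, for the ellipsoid $x^2/a^2+y^2/b^2+z^2/c^2=1$ in the Heisenberg group, the limit exists if and only if $a=b$. In Section~\ref{ex:gap} we give spheres for which even $\lambda_1(\eps)/\eps$ has no limit. Some hypothesis on the foliation is necessary in Theorem~\ref{thm:spectrum}, since the tori of Section~\ref{ex:tori} satisfy $\lambda_k(\eps)=O(\eps^2)$.

\subsection*{Previous literature}

The finiteness of the induced distance is studied in \cite{BBC,BB}. The limit of the Gaussian curvature of $g_\eps$ leads to the Gauss--Bonnet theorems of \cite{BTV,GHV,BBP}. The leafwise limit of $\Delta_\eps$ and its diffusion are introduced in \cite{BBCH}, and extended to higher dimension in \cite{BH}. In \cite{ABPT}, the self-adjoint extensions of this operator which keep the leaves separate are classified, and those which couple them are left for future work. To our knowledge, neither the conformal class of $g_\eps$ nor the asymptotics of its small eigenvalues had been determined. The bound $\lambda_k(\eps)=O(\eps)$ follows, for every surface, from the inequality of Korevaar \cite{Kor}. Theorem~\ref{thm:spectrum} shows that this order is generically attained.

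Away from the characteristic points, $g_\eps$ is an adiabatic limit. Small eigenvalues in adiabatic limits have been studied mainly for Riemannian foliations \cite{AK,KY}, which have no attracting leaves or points.

The closest precedent of Theorem~\ref{thm:conformal} is in the theory of complex rotation numbers. The complex torus associated with a hyperbolic circle diffeomorphism does not degenerate \cite{IM}, and its limit is glued from one annulus of modulus $\pi/L$ for each cycle with multiplier $e^{\pm L}$, see \cite{BG}. Our annuli are the analogue of these. The discs, the vertices and the oscillations are due to the characteristic points.

The numbers $\sigma_k(\theta)$ are eigenvalues of a measure on a Riemann surface, in the sense of \cite{Kok}. In a fixed conformal class, the convergence to such eigenvalues when the mass concentrates on a curve is treated in \cite{GKL}. The Cauchy process was obtained as a trace of planar Brownian motion by Spitzer \cite{Spi}. Our proof of Theorem~\ref{thm:spectrum} follows the scheme of Mosco convergence \cite{Mos}, and the use of area forms expanded by $\pm X$ in Lemma~\ref{lem:leafwise} is borrowed from Giroux \cite{Gir}.

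\subsection*{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:local} we find the conformal limit near the elliptic points and the closed leaves. In Section~\ref{sec:global} we weld these pieces and prove Theorem~\ref{thm:conformal}. Theorems~\ref{thm:spectrum} and~\ref{thm:criterion} are proved in Sections~\ref{sec:spectrum} and~\ref{sec:focus}, and Section~\ref{sec:examples} contains the examples. The appendices concern quasiconformal maps and genericity.

\section{Preliminaries}\label{sec:prelim}

We assume $\eps\le1/2$, and we write $C$ for positive constants independent of $\eps$ and $\theta$. Let $h=g_1$, let $dA$ be its area form, and let $\|\cdot\|$ be the norm of $L^2(S,dA)$. With $\alpha=\omega|_S$, we have $|\alpha|_h\le1$ and
\begin{equation}\label{eq:X}
g_\eps=h+(\eps^{-2}-1)\,\alpha^2,\qquad \iota_XdA=\alpha,
\end{equation}
where the second identity defines $X$. The area measure of $g_\eps$ is $\mu_\eps/\eps$, where
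\[
\mu_\eps=\sqrt{\eps^2+(1-\eps^2)|\alpha|_h^2}\;dA\ \ge\ \mu=|\alpha|_h\,dA .
\]
The density of $\mu_\eps$ converges uniformly to that of $\mu$. The Dirichlet integral of $g_\eps$ is
\begin{equation}\label{eq:energy}
E_\eps(f)=\int_S\frac{\eps^2|df|_h^2+(1-\eps^2)(Xf)^2}{\eps\sqrt{\eps^2+(1-\eps^2)|\alpha|_h^2}}\,dA .
\end{equation}
Hence the numbers $\lambda_k(\eps)/\eps$ are the eigenvalues of the form $E_\eps$ in $L^2(\mu_\eps)$, and
\begin{equation}\label{eq:Xf}
\|Xf\|^2\le2\eps\,E_\eps(f).
\end{equation}

At a characteristic point $p$, we have $h_p=g_p$, and the normalisation of $\omega$ gives $\tr DX(p)=\dive X(p)=\pm1$. We write $A=\pm DX(p)$, with the sign for which $\tr A=1$. By \eqref{eq:Khat}, the eigenvalues of $A$ at a focus are $(1\pm i\kappa_p)/2$. For a star we set $\kappa_p=0$.

From now on $S$ is regular. A \emph{core} is a focus, a star, a node or a closed leaf. Each core $c$ is attracting or repelling, and we denote its open basin by $B_c$. The leaves in $B_c\setminus c$ form a circle if $c$ is a point, and two circles if $c$ is a closed leaf. We use two classical normal forms.
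\begin{itemize}[-]
\item A smooth planar flow is $C^1$-conjugate to its linear part near a hyperbolic equilibrium \cite{Har,CS}, and the conjugacy can be taken tangent to the identity. This applies at every characteristic point $p$. If $p$ is a core, the flow extends the conjugacy to a $C^1$ diffeomorphism from $B_p$ onto $T_pS$, by which we identify these two spaces.
\item If $c$ is a closed leaf with multiplier $e^{\pm L}$, there are coordinates $(t,y)\in(\R/L\Z)\times\R$ on $B_c$ in which $X$ is a nowhere zero multiple of $\partial_t+y\partial_y$. To obtain them, one linearises the return map \cite{Ste}, rescales $X$ so that the return time is $L$, and extends the coordinates by the flow.
\end{itemize}

Finally, the \emph{dilatation} of a positive quadratic form $q$ relative to another one $q'$ is the square root of $\max(q/q')/\min(q/q')$. A \emph{bounded conformal structure} on a Lipschitz surface is a measurable Riemannian metric, up to a positive factor, whose dilatation relative to the Euclidean metric is locally bounded in the charts. On an oriented surface, it defines a Riemann surface with the same Dirichlet integral, see Appendix~\ref{app:qc}.

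\section{Local study near a core}\label{sec:local}

We attach to each core $c$ a surface with boundary $R_c$, with coordinates $(\tau,u)$ such that $u\ge0$ and $\partial R_c=\{u=0\}$. We also define a metric $\fg_\theta$ on its interior, and a locally bi-Lipschitz embedding $P:\inte R_c\to B_c$. In all cases $P$ is a $C^1$ embedding on $\{0<u<\infty\}$, and $u\mapsto P(\tau,u)$ runs along a whole leaf, approaching $c$ as $u\to\infty$. We identify this leaf with the boundary point $(\tau,0)$, and we set
\[
P_\eps(\tau,u)=P(\tau,u/\eps).
\]
If $c=p$ is a point, let $\alpha_p$ be the contraction of the linear vector field $A$ with the area form of $h_p$. On $T_pS$, we consider the model metrics
\[
G_\eps=h_p+\eps^{-2}\alpha_p^2 .
\]

\subsection*{Foci and stars}
Choose a real-linear coordinate $z=re^{i\vartheta}\in\CC$ on $T_pS$ in which $A$ is the multiplication by $(1+i\kappa_p)/2$. The function $\tau=\vartheta-\kappa_p\log r$ is constant on the leaves and, after scaling $z$, we have $\alpha_p=\pm r^2d\tau$. Set $u=1/r$, and let $P(\tau,u)$ be the point with these coordinates.

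The surface $R_p$ is the closed disc formed by $(\R/2\pi\Z)\times[0,\infty)$ and a centre $u=\infty$. Near the centre we use the chart $e^{i\tau}/u$, and $P$ sends the centre to $p$. We define
\begin{equation}\label{eq:gtheta}
\fg_\theta=\text{the pullback of $G_1$ by }(\tau,u)\mapsto P(\tau+\theta_p,u),
\end{equation}
where $\theta_p$ is the component of $\theta$ corresponding to $p$, and $\theta_p=0$ for a star.

\subsection*{Nodes}
Let $\rho>1$ be the ratio of the eigenvalues of $A$. Choose linear coordinates $(x,y)$ such that $A$ is proportional to $x\partial_x+\rho y\partial_y$, $|\partial_x|_{h_p}=1$, and $\alpha_p=\pm(x\,dy-\rho y\,dx)$. The strong leaves form the $y$-axis.

The surface $R_p$ consists of two copies of $\R\times[0,\infty)$, with $\fg_\theta=d\tau^2+du^2$. The map $P$ sends their interiors onto $\{x>0\}$ and $\{x<0\}$, according to
\[
\tau=y\,|x|^{-\rho},\qquad u=|x|^{-\rho}/\rho .
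\]

\subsection*{Closed leaves}
In the coordinates $(t,y)$ we have $\alpha=\pm J(t,y)(dy-y\,dt)$, with $J>0$. Let $a(t)$ be the norm of $\partial_t$ at $(t,0)$, and set
\[
u_c(t)=\int_t^\infty\frac{a(s)\,e^{-s}}{J(s,0)}\,ds .
\]
This is a decreasing diffeomorphism from $\R$ to $(0,\infty)$, and $u_c(t+L)=e^{-L}u_c(t)$.

The surface $R_c$ is the quotient of $(\R\times[0,\infty))\setminus\{0\}$ by the dilation of factor $e^L$, with the conformal structure $\fg_\theta=d\tau^2+du^2$. It is an annulus of modulus $\pi/L$. The map $P$ is defined by $\tau=ye^{-t}$ and $u=u_c(t)$.

\medskip
In all three cases, $\partial R_c$ is the set of leaves with a non-exceptional end at $c$. By an \emph{arc} we mean a compact interval $I$ embedded in $\partial R_c$. Its points are distinct leaves, so $I\times[0,\infty)$ embeds in $R_c$.

\begin{proposition}\label{prop:local}
Let $c$ be a core.
\begin{enumerate}[(i)]
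\item Uniformly on compact subsets of $\inte R_c$, as $\eps\to0$, the distance from $P_\eps$ to $c$ tends to $0$, and the dilatation of $P_\eps^*g_\eps$ relative to $\fg_{\theta(\eps)}$ tends to $1$.
\item The structures $\fg_\theta$ are bounded up to $\partial R_c$, uniformly in $\theta$. For every arc $I$ and every $u_0>0$, the dilatation of $P_\eps^*g_\eps$ relative to $d\tau^2+du^2$ is bounded on $I\times[u_0\eps,2]$, uniformly in $\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
The convergence of $P_\eps$ to $c$ is clear from the definitions. Note also that $P_\eps(I\times[u_0\eps,2])$ is contained in $P(I\times[u_0,\infty))$, which is relatively compact in $B_c$.

Suppose first that $c=p$ is a point. In the linearising coordinates, $h$ is continuous and $\alpha=\pm J\alpha_p$, where $J$ is continuous and positive, and $J(p)=1$. By \eqref{eq:X}, the quotient of the quadratic forms $g_\eps$ and $G_\eps$ lies between $1/C$ and $C$ on each compact subset of $B_p$. It tends to $1$ when $\eps\to0$ and the point tends to $p$. We may therefore replace $g_\eps$ by $G_\eps$.

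For a focus or a star, we have $P_\eps(\tau,u)=\eps P(\tau+\kappa_p\log\eps,u)$. The dilation $z\mapsto\eps z$ multiplies both $h_p$ and $\alpha_p$ by $\eps^2$. Hence
\[
P_\eps^*G_\eps=\eps^2\,\fg_{\theta(\eps)} .
\]
Since $r\,d\vartheta=r\,d\tau+\kappa_p\,dr$, the metric $h_p$ is comparable to $dr^2+r^2d\tau^2$. So $\fg_\theta$ is comparable, uniformly in $\theta$, to
\[
dr^2+(r^2+r^4)\,d\tau^2=u^{-4}\big(du^2+(1+u^2)\,d\tau^2\big),
\]
and both statements follow.

For a node, consider the half-plane $x>0$, the other one being symmetric. At the point $P_\eps(\tau,u)$ we have $u=\eps x^{-\rho}/\rho$. With $\Lambda=\eps x^{-1-\rho}$, the pullbacks by $P_\eps$ satisfy
\[
\Lambda\eps^{-1}\alpha_p=\pm d\tau,\qquad \Lambda\,dx=-du,\qquad \Lambda\,dy=\rho x^{\rho-1}(u\,d\tau-\tau\,du).
\]
Thus $\Lambda^2P_\eps^*G_\eps$ is comparable to $d\tau^2+du^2$ as long as $x$, $\tau$ and $u$ are bounded, and it tends to $d\tau^2+du^2$ if in addition $x\to0$.

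For a closed leaf, at $P_\eps(\tau,u)$ we have $u=\eps u_c(t)$. With $\Lambda=\eps e^{-t}/J(t,0)$, we find
\[
\Lambda\eps^{-1}\alpha=\pm\frac{J(t,y)}{J(t,0)}\,d\tau,\qquad
\Lambda\,dt=-\frac{du}{a(t)},\qquad
\Lambda\,dy=\frac{\eps\,d\tau}{J(t,0)}-\frac{y\,du}{a(t)} .
\]
Thus $\Lambda^2P_\eps^*g_\eps$ is comparable to $d\tau^2+du^2$ as long as $y$ is bounded, and it tends to $d\tau^2+du^2$ when $\eps$ and $y$ tend to $0$.
\end{proof}

\begin{remark}\label{rem:X0}
The form $\alpha$ does not depend on $X_0$, and the models involve $h$ only through its restriction to $D$, which is $g$. Hence the proof applies, with the same $P$ and $\fg_\theta$, to any other choice of $X_0$.
\end{remark}

\section{Global study of the conformal structure}\label{sec:global}

\subsection{Welding along the space of leaves}

A leaf of $\LL$ appears exactly twice in the boundaries of the surfaces $R_c$: once for a repelling core, and once for an attracting core. By Definition~\ref{def:regular}(iii), each of the finitely many leaves with an exceptional end appears exactly once. We call the corresponding boundary points \emph{marked}. We also compactify each half-plane of a node by a point at infinity, which we regard as marked.

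Let us identify the two copies of each leaf of $\LL$. This glues in pairs the components of the complement of the marked points in the boundaries, and we extend the gluing to their endpoints. The result is a closed surface $\hS$. Let $V$ be the image of the marked points, and let $\Gamma=\LL\cup V$.

\begin{lemma}\label{lem:weld}
The graph $\Gamma$ has one vertex for each saddle and for each node, and all its vertices are four-valent. The surface $\hS$ has a Lipschitz atlas, compatible outside $V$ with the coordinates of the surfaces $R_c$, in which the structures $\fg_\theta$ are bounded uniformly in $\theta$.
\end{lemma}

\begin{proof}
Near a point of $\LL$, the coordinates $\tau$ of the two sides differ by a $C^1$ diffeomorphism. We take one of them as first coordinate. As second coordinate we take $u$ on one side and $-u$ on the other. In this chart $\fg_\theta$ is bounded, by Proposition~\ref{prop:local}(ii).

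Consider a saddle, with linearising coordinates $(x,y)$ defined near $[-1,1]^2$. For some $k>0$, the function $|x|^k|y|$ is constant along the leaves. The four separatrices give four marked points. Near them, we replace $\tau$ by the $C^1$ coordinate given by $x$ on the transversals $\{y=\pm1\}$, or by $y$ on the transversals $\{x=\pm1\}$. This gives four half-discs $U_1,\dots,U_4$, centred at the marked points, on which $\fg_\theta$ is bounded. The leaves in the four quadrants glue them cyclically along their boundary radii. A point at distance $r$ from the centre of $U_1$ or $U_3$ is glued to a point at distance $r^k$ from the centre of $U_2$ or $U_4$.

A node gives the same configuration, with $k=\rho$. Here $U_1$ and $U_3$ are centred at the marked points of the strong leaves, with the coordinate $x$ on $\{y=\pm1\}$. The half-discs $U_2$ and $U_4$ are centred at the two points at infinity, with the conformal coordinate $-1/(\tau+iu)$. Indeed, the leaf through $(x,\pm1)$ satisfies $1/|\tau|=|x|^\rho$. These configurations account for all the marked points.

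In both cases, map $U_j$ into the $j$-th quadrant of the plane by halving the polar angle and, for $j=1,3$, by replacing $r$ with $r^k$. These four maps agree along the glued radii. They have bounded dilatation and are locally bi-Lipschitz off the centres. Together they give the required chart at the vertex.
\end{proof}

For small $r>0$, let $K_r$ be the complement in $\hS$ of the open discs of radius $r$ in the charts at the vertices.

\subsection{Proof of Theorem~\ref{thm:conformal}}

Statement (i) and the independence of $X_0$ follow from the construction, Lemma~\ref{lem:weld} and Remark~\ref{rem:X0}.

To define $\Psi_\eps$, choose a point $\gamma(\ell)$ on each leaf $\ell\in\LL$, depending smoothly on $\ell$. For instance, intersect $\ell$ with fixed transverse circles around the repelling cores. On the unmarked part of $\partial R_c$, define a positive $C^1$ function $v$ by requiring that $P(\tau,v(\tau))$ be the chosen point of the leaf $\tau$.

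With a partition of unity, extend $v\,\partial_u$ to a $C^1$ vector field $v(\tau,u)\,\partial_u$ on $R_c$ minus its marked points. We require that $v\ge0$, that $v$ vanish near the centre of a disc, and that $v$ be independent of $u$ near each unmarked boundary point. On $R_c$ minus its marked points, we set
\begin{equation}\label{eq:Psi}
\Psi_\eps(\tau,u)=P_\eps\big(\tau,u+\eps v(\tau,u)\big)=P\big(\tau,u/\eps+v(\tau,u)\big).
\end{equation}
Both copies of $\ell\in\LL$ are sent to $\gamma(\ell)$. Hence $\Psi_\eps$ is well defined and continuous on $\hS\setminus V$.

\begin{lemma}\label{lem:embed}
The maps $\Psi_\eps$ satisfy statement (ii) of Theorem~\ref{thm:conformal}. Moreover, for each $r$ and for $\eps$ small, $\Psi_\eps$ is bi-Lipschitz on $K_r$.
\end{lemma}

\begin{proof}
On $K_r\cap R_c$, the map $(\tau,u)\mapsto(\tau,u+\eps v)$ tends to the inclusion in the $C^1$ topology. So, for $\eps$ small, $\Psi_\eps$ is a bi-Lipschitz embedding of $K_r\cap R_c$. This set is covered by a compact subset of $\inte R_c$ and by finitely many thin rectangles along $\LL$, on which $v=v(\tau)\ge u_0>0$. Proposition~\ref{prop:local} then shows that the dilatation is uniformly bounded. It also shows that the dilatation tends to $1$ almost everywhere, because $\fg_\theta(x)$ is continuous in $(\theta,x)$ off $\Gamma$ and the centres.

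Near $\ell\in\LL$, the two sides of $\LL$ are sent to the two sides of the transversal $\gamma$. Hence $\Psi_\eps$ is locally bi-Lipschitz across $\LL$.

To prove injectivity, suppose that $\Psi_{\eps_n}(x_n)=\Psi_{\eps_n}(x_n')$, with $\eps_n\to0$ and $x_n\ne x_n'$ in $K_r$. We may assume that $x_n\to x$ in $R_c$ and $x_n'\to x'$ in $R_{c'}$, and we know that $c\ne c'$. The images of the points $x_n'$ stay in a compact subset of $B_{c'}$, which is disjoint from $c$. By Proposition~\ref{prop:local}(i), $x$ cannot be an interior point, so $x\in\LL$. Likewise $x'\in\LL$. For large $n$, the common image then lies on a leaf $\ell_n\in\LL$, both between $\gamma(\ell_n)$ and $c$, and between $\gamma(\ell_n)$ and $c'$. It is therefore $\gamma(\ell_n)$, and $x_n=\ell_n=x_n'$, which is a contradiction.

Finally, a point of $\ell\in\LL$ has the form $P(\tau,u)$ with $u\ge v(\tau)$, for one of the two cores of $\ell$. For $\eps$ small, it is the image by $\Psi_\eps$ of $(\tau,\eps(u-v(\tau)))$, which tends to $\ell$.
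\end{proof}

Let us now compare $\hS$ with $S$. Let $n_f$ be the number of foci and stars, $n_n$ the number of nodes, and $n_s$ the number of saddles. Since $\Gamma$ is four-valent, $\chi(\Gamma)=-|V|=-n_n-n_s$. By the Poincar\'e--Hopf theorem,
\[
\chi(\hS)=n_f+2n_n-(n_n+n_s)=\chi(S).
\]
Take $\eps$ so small that $\Psi_\eps$ embeds $K_{r/2}$. The closure of $S\setminus\Psi_\eps(K_r)$ is a compact surface with $|V|$ boundary circles, and its Euler characteristic is $\chi(S)-\chi(K_r)=|V|$. Each of its components has nonempty boundary, because $S$ is connected. Hence it consists of $|V|$ discs. It follows that
\begin{equation}\label{eq:extend}
\Psi_\eps|_{K_r}\ \text{ extends to a homeomorphism from $\hS$ to $S$.}
\end{equation}
In particular, $\hS$ is connected, and it inherits an orientation from $S$.

Suppose that the genus is positive. Since $\pi_2(S)=0$ and $\Psi_\eps$ is continuous in $\eps$, the homotopy class of the homeomorphism \eqref{eq:extend} does not depend on $r$ or on $\eps$. We use it to regard $[\fg_\theta]$ as a point of the Teichm\"uller space of $S$. Lemma~\ref{lem:teich}, applied to the identity of $\hS$, shows that this point is continuous in $\theta$.

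Now let $\eps_n\to0$ with $\theta(\eps_n)\to\theta$, and choose $r_n\to0$ slowly enough for \eqref{eq:extend} to hold. Lemmas~\ref{lem:embed} and~\ref{lem:teich} give $[g_{\eps_n}]\to[\fg_\theta]$. Since $\TT^m$ is compact, this proves (iii). \hfill$\square$

\section{Small eigenvalues and the heat flow}\label{sec:spectrum}

Theorem~\ref{thm:conformal} gives no control near the vertices, where eigenfunctions could a priori concentrate. We exclude this by means of the contact condition.

\subsection{Estimates along the leaves}

Let $I\subset\partial R_c$ be an arc, and let $u_1,u_2$ be continuous functions on $I$ with values in a fixed compact subset of $(0,\infty)$. Integrating along the leaves, we get, for every Lipschitz function $f$ on $S$,
\begin{equation}\label{eq:flowbox}
\int_I\big|f(P(\tau,u_1(\tau)))-f(P(\tau,u_2(\tau)))\big|^2d\tau\le C\,\|Xf\|^2 .
\end{equation}
We write $f^I(\tau)=f(P(\tau,1))$ for $\tau\in I$.

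\begin{lemma}\label{lem:leafwise}
There are finitely many arcs $I_j$, possibly containing marked points, such that every Lipschitz function $f$ on $S$ satisfies
\[
\|f\|^2\le C\sum_j\|f^{I_j}\|^2_{L^2(I_j)}+C\,\|Xf\|^2 .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the union of the characteristic points and the closed leaves. Near each component of $Z$, there are a smooth multiple $Y$ of $X$ and an area form for which $\dive Y\ge1/2$. At a characteristic point, take $\pm X$ and $dA$. At a closed leaf, take $\partial_t+y\partial_y$ and $dt\wedge dy$. If $\chi$ is a cut-off function supported there and equal to $1$ near the component, then
\[
\int\chi^2f^2\dive Y=-2\int\chi^2f\,Yf-\int f^2\,Y(\chi^2).
\]
By the Cauchy--Schwarz inequality, we deduce that
\[
\|f\|^2\le C\int_{S'}f^2dA+C\,\|Xf\|^2
\]
for some compact set $S'\subset S\setminus Z$.

Every leaf in $S\setminus Z$ has a non-exceptional end. Hence $S'$ is covered by finitely many boxes $P(I_j\times[1/n,n])$. By \eqref{eq:flowbox}, the integral of $f^2$ on such a box is at most $C\|f^{I_j}\|^2_{L^2(I_j)}+C\|Xf\|^2$.
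\end{proof}

\subsection{Convergence of the Dirichlet integrals}

Fix a sequence $\eps_n\to0$ with $\theta(\eps_n)\to\theta$, and write $E_n$, $\mu_n$, $\Psi_n$ for the corresponding objects. Let $\mathcal D$ be the space of Lipschitz functions on $\hS$ which are constant near each vertex. It is dense in $H^1(\hS)$, because points have zero capacity.

\begin{lemma}\label{lem:recovery}
To each $F\in\mathcal D$ one can associate, for large $n$, Lipschitz functions $f_n$ on $S$ such that $|f_n|\le\max|F|$, $f_n\to F\circ\Pi$ at every point of $\Pi^{-1}(\LL)$, and $E_n(f_n)\to\hE_\theta(F)$. On any finite-dimensional subspace of $\mathcal D$, the map $F\mapsto f_n$ can be taken linear.
\end{lemma}

\begin{proof}
Choose $r$ such that $F$ is locally constant outside $K_{2r}$. Let $f_n$ be the composition of $F$ with the inverse of the homeomorphism \eqref{eq:extend}. The convergence of the Dirichlet integrals follows from their conformal invariance, Lemma~\ref{lem:embed} and dominated convergence. For every $r'<r$ and for large $n$, the map $\Psi_n$ embeds $K_{r'}$, and therefore $f_n\circ\Psi_n=F$ on $K_{r'}$. The pointwise convergence now follows from the last assertion of Theorem~\ref{thm:conformal}(ii).
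\end{proof}

\begin{lemma}\label{lem:trace}
The trace $F\mapsto F|_\LL$ is a compact operator from $H^1(\hS)$ to $L^2(\nu)$. For every $\theta$, the form $Q_\theta$ is closed and densely defined, its operator $N_\theta$ has compact resolvent, and the kernel of $N_\theta$ consists of the constants.
\end{lemma}

\begin{proof}
Let $I\subset\partial R_c$ be an arc. By Proposition~\ref{prop:local}(ii) and the Poincar\'e inequality, restriction is a bounded map from $H^1(\hS)$ to $H^1(I\times(0,1))$ in the coordinates $(\tau,u)$. This holds even if $I$ contains marked points. Hence the trace from $H^1(\hS)$ to $L^2(I)$ is compact.

Apply Lemma~\ref{lem:leafwise} to the functions $f_n$ of Lemma~\ref{lem:recovery}. Since $\|Xf_n\|\to0$ by \eqref{eq:Xf}, we obtain
\[
\int_\LL F^2d\nu\le\|F\circ\Pi\|^2\le C\sum_j\|F\|^2_{L^2(I_j)}\qquad\text{for all }F\in\mathcal D .
\]
As $\nu$ is absolutely continuous, this extends by density to $H^1(\hS)$, and the first statement follows.

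Since $\hS$ is connected, $\hE_\theta(F)+\int F^2d\nu$ is the square of an equivalent norm on $H^1(\hS)$. Thus the domain of $Q_\theta$ is a quotient of $H^1(\hS)$, compactly embedded in $L^2(\nu)$. It contains the Lipschitz functions with compact support in $\LL$, so it is dense. Finally, the infimum in \eqref{eq:Q} is attained, so it vanishes only for constants.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $f_n$ be Lipschitz functions on $S$ such that $E_n(f_n)+\int f_n^2\,d\mu_n$ is bounded. Then a subsequence converges in $L^2(S,dA)$ to a function of the form $\varphi\circ\Pi$, and
\[
Q_\theta(\varphi)\le\limsup_{n}E_n(f_n).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Xf}, we have $\|Xf_n\|\to0$. Let $I$ be an arc. On $P(I\times[1,2])$ we have $dA\le C\mu_n$, so \eqref{eq:flowbox} shows that $f_n^I$ is bounded in $L^2(I)$. Now $f_n^I$ is the trace at $u=0$ of the function
\[
(\tau,u)\mapsto f_n\big(P_{\eps_n}(\tau,u+\eps_n)\big),\qquad(\tau,u)\in I\times[0,1].
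\]
By Proposition~\ref{prop:local}(ii), these functions have bounded Euclidean Dirichlet integral. They are therefore bounded in $H^1$, and $(f_n^I)$ is relatively compact in $L^2(I)$. Applying Lemma~\ref{lem:leafwise} to the differences $f_n-f_{n'}$, we find a subsequence converging in $L^2(S,dA)$.

By \eqref{eq:flowbox}, along this subsequence $f_n\circ\gamma$ converges in $L^2_{\rm loc}(\LL)$ to a function $\varphi$, and the limit of $f_n$ is $\varphi\circ\Pi$.

Consider $F_n=f_n\circ\Psi_n$, whose trace on $\LL$ is $f_n\circ\gamma$. By Lemma~\ref{lem:embed} and the Poincar\'e inequality, $F_n$ is bounded in $H^1$ on each of the connected surfaces $K_r$. A further subsequence converges weakly in $H^1_{\rm loc}(\hS\setminus V)$ to a function $F$ with trace $\varphi$. On $K_r$, the coefficient matrices of the Dirichlet integral of $\Psi_n^*g_{\eps_n}$ converge boundedly and almost everywhere to those of $\fg_\theta$. Their square roots applied to $dF_n$ thus converge weakly in $L^2$. Hence the Dirichlet integral of $F$ on $K_r$ is at most $\limsup E_n(f_n)$, for every $r$.

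A function with finite Dirichlet integral on a punctured disc belongs to $H^1$ of the disc. So $F\in H^1(\hS)$, and it is admissible in \eqref{eq:Q}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spectrum}}

The spectrum of $N_\theta$ is discrete and $\sigma_1(\theta)>0$, by Lemma~\ref{lem:trace}. We keep the sequence $\eps_n$ fixed above, and we set $s_{n,k}=\lambda_k(\eps_n)/\eps_n$.

Let $\delta>0$. By density, there is a subspace of $\mathcal D$ of dimension $k+1$ on which the trace is injective and $\hE_\theta(F)\le(\sigma_k(\theta)+\delta)\int F^2d\nu$. We transfer it to $S$ by Lemma~\ref{lem:recovery}. On this subspace, the quadratic forms $E_n(f_n)$ and $\int f_n^2d\mu_n$ converge to $\hE_\theta(F)$ and $\int F^2d\nu$. The min--max principle gives
\[
\limsup_n s_{n,k}\le\sigma_k(\theta).
\]

Conversely, let $(f_{n,k})_k$ be a basis of eigenfunctions of $\Delta_{\eps_n}$, orthonormal in $L^2(\mu_n)$. By Lemma~\ref{lem:compact}, every subsequence has a further subsequence along which, for every $k$,
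\[
s_{n,k}\to s_k\le\sigma_k(\theta),\qquad f_{n,k}\to\varphi_k\circ\Pi\quad\text{in }L^2(S,dA).
\]
The functions $\varphi_k$ are orthonormal in $L^2(\nu)$. The same lemma, applied to linear combinations, shows that $Q_\theta\le s_k$ on the unit sphere of the span of $\varphi_0,\dots,\varphi_k$. Hence $s_k=\sigma_k(\theta)$, and the whole sequence $s_{n,k}$ converges to $\sigma_k(\theta)$. By induction on $k$, each $\varphi_k$ is an eigenfunction of $N_\theta$ for $\sigma_k(\theta)$, so these functions form a basis of $L^2(\nu)$.

For $f\in L^\infty(S)$, write
\[
e^{(t/\eps_n)\Delta_{\eps_n}}f=\sum_ke^{-ts_{n,k}}\Big(\int ff_{n,k}\,d\mu_n\Big)f_{n,k}.
\]
Along the subsequence, each term converges in $L^2(\mu)$ to the corresponding term of $(e^{-tN_\theta}\bar f)\circ\Pi$. Since $\mu\le\mu_n$, the sum over $k\ge k_0$ has norm at most $Ce^{-ts_{n,k_0}}\|f\|_\infty$. The limit does not depend on the subsequence, and \eqref{eq:heat} follows.

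Finally, let $\theta_n\to\theta$ in $\TT^m$. The structures $\fg_{\theta_n}$ converge to $\fg_\theta$ boundedly and almost everywhere. Hence $\hE_{\theta_n}(F)\to\hE_\theta(F)$ for every $F$, and $\hE_\theta(F)\le\liminf\hE_{\theta_n}(F_n)$ whenever $F_n\to F$ weakly in $H^1(\hS)$. Since the trace is compact, the min--max argument above gives $\sigma_k(\theta_n)\to\sigma_k(\theta)$. Together with the compactness of $\TT^m$, this proves \eqref{eq:eigen}. \hfill$\square$

\begin{remark}
By \cite{BBC,BB}, the induced distance of a regular surface is finite if and only if there is no closed leaf, that is, if and only if all the faces of $\Gamma$ are discs. The spectral gap has order $\eps$ in either case.
\end{remark}

\section{Oscillations at a focus}\label{sec:focus}

Let $p$ be a focus. Let $w$ be a conformal map from $(R_p,\fg_0)$ onto the closed unit disc, vanishing at the centre, and let $\psi(\tau)=w(\tau,0)$. The map $z\mapsto-z$ is an isometry of $G_1$, so
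\begin{equation}\label{eq:odd}
\psi(\tau+\pi)=-\psi(\tau).
\end{equation}
The proof of Theorem~\ref{thm:criterion} rests on the following lemma, in which we integrate the Beltrami equation of $G_1$ explicitly.

\begin{lemma}\label{lem:round}
If $\psi(\tau)=\psi(0)e^{\pm i\tau}$, then $p$ is round.
\end{lemma}

\begin{proof}
Choose an orthonormal basis of $D_p$ in which, in complex notation,
\[
A\zeta=(\tfrac12+ib_0)\zeta+b_1\bar\zeta,\qquad b_0>b_1\ge0 .
\]
The strict inequality expresses that $p$ is a focus, and $p$ is round if and only if $b_1=0$. Assume that $b_1>0$. From now on we regard $\zeta$ as a vector of $\R^2\subset\CC^2$, so that $G_1=|d\zeta|^2+\det(A\zeta,d\zeta)^2$.

For $\beta\in\CC$, let $e=(\cos\beta,\sin\beta)$ and $e'=(-\sin\beta,\cos\beta)$. Then $Ae=ae+be'$, where
\[
a(\beta)=\tfrac12+b_1\cos2\beta,\qquad b(\beta)=b_0-b_1\sin2\beta .
\]
For $\zeta\ne0$, write $A\zeta=\varrho(\cos\beta_0,\sin\beta_0)$ with $\varrho>0$, and define
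\[
\beta=\beta_0+is,\qquad\sinh s=1/\varrho,\qquad q=\sqrt{1+\varrho^2}.
\]
With this choice of $\beta$ we have $A\zeta=qe-ie'$. Write $d\zeta=\xi e+\eta e'$, where $\xi$ and $\eta$ are complex 1-forms. Then
\[
G_1=\xi^2+\eta^2+(q\eta+i\xi)^2=\eta\,\big((1+q^2)\eta+2iq\xi\big).
\]
Hence $\eta$ vanishes nowhere on $\R^2\setminus\{0\}$, and it has type $(1,0)$ for one of the two orientations. Replacing $w$ by $\bar w$ if necessary, we assume that $w$ is holomorphic for this orientation.

Differentiating $A\zeta=qe-ie'$ gives $A\,d\zeta=(dq+i\,d\beta)e+q\,d\beta\,e'$. Therefore
\begin{equation}\label{eq:eta}
(\det A)\,\eta=\det(Ae,A\,d\zeta)=aq\,d\beta-b\,(dq+i\,d\beta).
\end{equation}
Define $s_*>0$ by $\cosh2s_*=b_0/b_1$. On the strip $|\operatorname{Im}\beta|<s_*$ we have $\operatorname{Re}b>0$, and the function
\[
H(\beta)=b(\beta)^{-1/2}\exp\int_0^\beta\frac{d\beta'}{2b(\beta')}
\]
satisfies $H'/H=a/b$. Moreover, $H(\beta+2\pi)/H(\beta)$ is a real constant larger than $1$. On the universal cover of $\Omega=\{\zeta\mid\varrho>1/\sinh s_*\}$ we can thus define
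\[
W=\frac{q}{H(\beta)}-i\int_0^\infty\frac{dx}{H(\beta+x)} .
\]
By \eqref{eq:eta},
\begin{equation}\label{eq:dW}
dW=-\frac{\det A}{b(\beta)H(\beta)}\,\eta ,
\end{equation}
so $W$ is holomorphic.

As $\varrho\to\infty$, we have $W=(1+O(1/\varrho))\,\varrho/H(\beta_0)$, uniformly in $\beta_0$. Along the orbits of $A$ one has $\dot\varrho=a(\beta_0)\varrho$ and $\dot\beta_0=b(\beta_0)$. Hence $\varrho/H(\beta_0)$ is constant on the leaves, and it is homogeneous of degree one. The function $e^{-\tau/\kappa_p}=re^{-\vartheta/\kappa_p}$ has the same two properties. Since the leaves are transverse to the rays, the two functions are proportional. So $W$ extends continuously to the lift of $\partial R_p$, where it is a constant multiple of $e^{-\tau/\kappa_p}$.

By hypothesis, the holomorphic function $Ww^{\mp i/\kappa_p}$ then has constant boundary values, and it is constant by Schwarz reflection. Thus $W$ is a multiple of $w^{\pm i/\kappa_p}$. Since $w$ is smooth and nonzero on $\R^2\setminus\{0\}$, the form $dW$ stays bounded when $\zeta$ approaches the ellipse $\partial\Omega$ along the ray $\beta_0=\pi/4$.

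On this ray, however, $b=b_0-b_1\cosh2s$ is real and tends to $0$ as $s\to s_*$, while $d\beta$ is imaginary. So $|bH|$ is a constant multiple of $b^{1/2}$, and \eqref{eq:dW} shows that $dW$ is unbounded. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
At a round focus, $h_p$ is a multiple of $|dz|^2$, and the metric \eqref{eq:gtheta} does not depend on $\theta$. If all foci are round, then $N_\theta$ is independent of $\theta$, and the limit exists by \eqref{eq:heat}.

Conversely, assume that the limit exists. For $t\in\R$, let $\theta_t=(t\kappa_{p_1},\dots,t\kappa_{p_m})$. By recurrence of linear flows on a torus, $\theta_t$ is the limit of $\theta(\eps_n)$ for some sequence $\eps_n\to0$. Hence, by \eqref{eq:heat}, the form $Q_{\theta_t}$ does not depend on $t$.

Fix a focus $p$ and an arc $I\subset\LL\cap\partial R_p$. The face $R'$ on the other side of $I$ belongs to a different core. Consider Lipschitz functions $\varphi$ on $\LL$ which are constant outside $I$. The minimiser in \eqref{eq:Q} is the harmonic extension of $\varphi$ to each face, and only $R_p$ and $R'$ contribute to its energy. By the Douglas formula \cite{Dou}, the contribution of $R_p$ is
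\begin{equation}\label{eq:douglas}
\frac1{2\pi}\iint_{\partial\DD\times\partial\DD}\big(\varphi(w)-\varphi(w')\big)^2\,\frac{|dw|\,|dw'|}{|w-w'|^2},
\end{equation}
where the leaf $\tau$ is placed at the point $\psi(\tau+t\kappa_p)$. For two such functions with disjoint supports, the associated bilinear form equals $-1/\pi$ times the integral of $\varphi_1(w)\varphi_2(w')$ against the measure $|dw||dw'|/|w-w'|^2$.

Take $\tau_1<\dots<\tau_4$ in the interior of $I$, set $w_j=\psi(\tau_j+t\kappa_p)$, and consider the cross-ratio
\[
r(t)=\frac{|w_1-w_2|\,|w_3-w_4|}{|w_1-w_3|\,|w_2-w_4|}\in(0,1).
\]
The measure above gives mass $-\log(1-r)$ to the product of arcs $[w_1,w_2]\times[w_3,w_4]$, and mass $-\log r$ to $[w_2,w_3]\times[w_4,w_1]$. Let $\varphi_1$ and $\varphi_2$ approximate the indicator functions of $[\tau_1,\tau_2]$ and $[\tau_3,\tau_4]$, and then those of $[\tau_2,\tau_3]$ and $\LL\setminus[\tau_1,\tau_4]$.

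If $R'$ is not the disc of a focus, its contribution is independent of $t$, and we conclude that $r$ is constant. Otherwise, let $\tilde r(t)$ be the corresponding cross-ratio in $R'$. We find that $r\tilde r$ and $(1-r)(1-\tilde r)$ are constant. Then $r(t)$ is a root of a fixed quadratic polynomial and, being continuous, it is again constant.

It follows that, for every $\phi\in\R$, the homeomorphism $\psi(\tau)\mapsto\psi(\tau+\phi)$ preserves the cross-ratios on the image of each translate of $I$. It is therefore locally, hence globally, the restriction of an automorphism of $\DD$. By \eqref{eq:odd} it commutes with $w\mapsto-w$, so it is a rotation. Thus $\psi/\psi(0)$ is an injective continuous character of the circle, that is, $\psi(\tau)=\psi(0)e^{\pm i\tau}$. By Lemma~\ref{lem:round}, $p$ is round.
\end{proof}

\section{Examples in the Heisenberg group}\label{sec:examples}

We take $M=\R^3$, with $\omega=dz+\frac12(y\,dx-x\,dy)$ and $g=(dx^2+dy^2)|_D$. Near a characteristic point $p$, the surface is a graph $z=f(x,y)$, and
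\begin{equation}\label{eq:heis}
A=\begin{pmatrix}\frac12-f_{xy}&-f_{yy}\\ f_{xx}&\frac12+f_{xy}\end{pmatrix},\qquad \hK_p=-\frac34+\det\operatorname{Hess}f .
\end{equation}
So $p$ is a focus if and only if $\operatorname{Hess}f$ is definite. In that case, $p$ is round if and only if $\operatorname{Hess}f$ is a multiple of the identity.

\subsection{Spheres of revolution}\label{ex:revolution}

Let $S$ be a smooth sphere invariant under the rotations about the $z$-axis. The form $\alpha$ does not vanish on the parallels, so every leaf runs from one pole to the other. Each pole is a round focus or a star, and $S$ is regular. The surface $\hS$ consists of two discs. By symmetry they are glued by a rotation, and $\nu$ is uniform. In an angular coordinate on $\LL$, we get
\[
N_\theta=\frac{4\pi}{\mu(S)}\sqrt{-\partial^2},\qquad
\lambda_{2k-1}(\eps)\sim\lambda_{2k}(\eps)\sim\frac{4\pi k}{\mu(S)}\,\eps\quad(k\ge1).
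\]
The limit is the Cauchy process on the circle, and it depends on the profile of $S$ only through the sub-Riemannian area.

\subsection{Convex surfaces and ellipsoids}

Let $S$ have positive Euclidean Gaussian curvature. By \eqref{eq:heis} all its characteristic points are foci, so there are exactly two of them. There is no closed leaf, since the Heisenberg structure is tight \cite[Lem.~6.2]{BBC}. By the Poincar\'e--Bendixson theorem, $S$ is regular. Theorem~\ref{thm:criterion} says that the rescaled heat flow converges if and only if the Hessian in \eqref{eq:heis} is scalar at both points.

For the ellipsoid $x^2/a^2+y^2/b^2+z^2/c^2=1$, the Hessians at the poles are $\pm\operatorname{diag}(c/a^2,c/b^2)$, and both frequencies equal $2c/(ab)$. The operator $N_{\theta(\eps)}$ is periodic in $\log\eps$, and it is constant if and only if $a=b$.

\subsection{An oscillating spectral gap}\label{ex:gap}

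Let $S_0$ be a sphere of revolution which coincides with a horizontal plane near each pole. Fix $a>1$, and let $\chi$ be a cut-off function supported near the North pole and equal to $1$ around it. Let $S_\delta$ be obtained by adding $\frac\delta2\chi\cdot(ax^2+y^2/a)$ to the height. For small $\delta>0$ this surface is regular, with a star at the South pole and a focus of frequency $2\delta$ at the North pole.

\begin{proposition}
If $a$ is close enough to $1$ and $\delta>0$ is small enough, then $\lambda_1(\eps)/\eps$ has no limit on $S_\delta$.
\end{proposition}

\begin{proof}
By \eqref{eq:eigen}, it suffices to show that $\sigma_1(\pi/2)<\sigma_1(0)$. At the North pole, the linear coordinate of Section~\ref{sec:local} can be taken equal to $(\sqrt a\,x+iy/\sqrt a)/\sqrt2$ for every $\delta\ge0$, and the foliation is exactly linear in it near the pole. We use this coordinate and \eqref{eq:gtheta} to define $\fg_\theta$ for all $\theta$ also when $\delta=0$.

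As $\delta\to0$, the structure on the northern disc converges boundedly and almost everywhere, the gluing map converges in $C^1$, and the density of $\nu$ converges uniformly. As at the end of the proof of Theorem~\ref{thm:spectrum}, $\sigma_1(\theta)$ converges. It is thus enough to treat $\delta=0$.

Label the leaves by their Euclidean polar angle $\phi$ at the North pole. For $\theta=0$, Section~\ref{ex:revolution} gives $\sigma_1(0)=4\pi/\mu(S_0)$. The translation of $\tau$ by $\pi/2$ is the map $(x,y)\mapsto(-y/a,ax)$. So, for $\theta=\pi/2$ and up to a rotation, the leaf $\phi$ lies on the boundary of the uniformised northern disc at the angle $\phi'$ given by $\tan\phi=a^2\tan\phi'$. With $l=\log a$, we have $\phi=\phi'+l\sin2\phi'+O(l^2)$, and
\[
\cos\phi=\Big(1-\frac l2\Big)\cos\phi'+\frac l2\cos3\phi'+O(l^2)\qquad\text{in }C^1 .
\]
The harmonic extension of $\cos\phi$ has energy $\pi(1-l)+O(l^2)$ in the northern disc, and $\pi$ in the southern one. In $L^2(\nu)$, this function has mean zero and squared norm $\mu(S_0)/2$. Hence
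\[
\sigma_1(\pi/2)\le\frac{4\pi-2\pi l+O(l^2)}{\mu(S_0)}<\sigma_1(0)
\]
for small $l>0$.
\end{proof}

\subsection{Tori foliated by closed leaves}\label{ex:tori}

Some tori of revolution about the $z$-axis have no characteristic point and are fibred by closed leaves \cite[Sec.~7.4]{BBC}. They are not regular. The smooth functions with $Xf=0$ form an infinite-dimensional space, and each of them satisfies $E_\eps(f)=O(\eps)$ by \eqref{eq:energy}. Hence $\lambda_k(\eps)=O(\eps^2)$ for every $k$.

\appendix

\section{On quasiconformal maps and Teichm\"uller space}\label{app:qc}

We use the following classical facts, see \cite{LV,AIM}. By the measurable Riemann mapping theorem, a bounded conformal structure on an oriented Lipschitz surface admits quasiconformal isothermal charts. These charts preserve $H^1_{\rm loc}$ and the Dirichlet integral. A closed disc with a bounded structure is homeomorphic to $\overline\DD$ by a map which is conformal in the interior.

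A sequence of uniformly quasiconformal embeddings of a plane domain in the Riemann sphere, omitting three fixed values, is normal. Each limit is a constant or an embedding. If the dilatations tend to $1$ almost everywhere, a non-constant limit is conformal.

The next lemma is a standard consequence, which we prove for completeness.

\begin{lemma}\label{lem:teich}
Let $\Phi_n:Y\to Y_n$ be orientation-preserving homeomorphisms between closed Riemann surfaces of positive genus, and let $V\subset Y$ be finite. Assume that, on each compact subset of $Y\setminus V$, the maps $\Phi_n$ are uniformly quasiconformal for large $n$, with dilatations tending to $1$ almost everywhere. Then $(Y_n,\Phi_n)$ converges to $Y$ in Teichm\"uller space.
\end{lemma}

\begin{proof}
It suffices to prove the convergence along a subsequence. Lift $\Phi_n$ to a map $F_n$ between the universal covers with $F_n(0)=0$, where $0$ is not in the preimage $\widetilde V$ of $V$.

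In genus one, write $Y=\CC/(\Z+\varpi\Z)$, and normalise so that $F_n(z+1)=F_n(z)+1$. The maps $F_n$ fix the integers, so on each bounded domain they omit $\infty$ and two fixed integers. A subsequence converges on $\CC\setminus\widetilde V$ to a conformal embedding fixing the integers. Its isolated singularities are removable, so it is a M\"obius map, hence the identity. The periods $F_n(\varpi)$ of $Y_n$ thus converge to $\varpi$.

In higher genus, write $Y=\DD/G$. We have $F_n\circ T=\rho_n(T)\circ F_n$ for $T\in G$, where $\rho_n$ is the Fuchsian representation of $(Y_n,\Phi_n)$. A subsequence of $F_n$ converges on $\DD\setminus\widetilde V$ to a bounded holomorphic function, which extends to a map $F:\DD\to\DD$ with $F(0)=0$. Since $\rho_n(T)(0)\to F(T(0))\in\DD$, we may assume that $\rho_n\to\rho$. Then $F$ is $\rho$-equivariant.

A limit of discrete and faithful representations of a non-elementary group is discrete and faithful \cite{Jor}. So $\rho(G)$ acts freely, and $F$ is not constant. Hence $F$ is injective, and it induces an injective holomorphic map from the compact surface $Y$ to $\DD/\rho(G)$. This map is a biholomorphism. Therefore $\rho$ is conjugate to the inclusion of $G$, which is the claim.
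\end{proof}

\section{Genericity of regular surfaces}

\begin{proposition}\label{prop:generic}
The regular embeddings of $S$ in $M$ contain an open and dense subset of the space of embeddings, in the $C^\infty$ topology.
\end{proposition}

\begin{proof}
By Peixoto's theorem \cite{Pei}, Morse--Smale vector fields are open and dense on a closed orientable surface. Among them, those with no double eigenvalue at a zero are open and dense.

For such a field, take a small transverse circle around each node. Condition (iii) of Definition~\ref{def:regular} says that the two strong leaves cross this circle at points different from the finitely many crossings of the leaves whose other end is exceptional. Compact pieces of separatrices and strong leaves depend continuously on the field \cite{HPS}, so this condition is open. It is also dense, since each coincidence is removed by a small perturbation in a flow box meeting no other leaf with an exceptional end. The resulting open and dense set of vector fields is invariant under multiplication by positive functions.

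Since $X$ depends continuously on the embedding, the corresponding set of embeddings is open. For density we use the usual argument \cite[Sec.~4.6]{Gei}. If $X'$ is close to $X$, extend $\iota_{X'}dA-\alpha$ to a small compactly supported 1-form $\omega'$ on $M$. The forms $\omega+t\omega'$, $t\in[0,1]$, are contact. Gray's theorem gives a diffeomorphism close to the identity which sends $\ker(\omega+\omega')$ to $D$. It maps the orbits of $X'$ to the characteristic foliation of the image of $S$.
\end{proof}

\end{document}
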